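\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\SL}{\mathrm{SL}(2,\CC)}
\newcommand{\PSL}{\mathrm{PSL}(2,\CC)}
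\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Positive-dimensional intersections of oper loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The holonomies of the projective structures on a marked compact Riemann surface $X$ of genus $g\geq2$ form a Lagrangian submanifold $\chi_X$ of the character variety. We show that for distinct, equally oriented $X$ and $Y$ the intersection $\chi_X\cap\chi_Y$ need not be transverse or even discrete, and that the same happens for the opers of every simple group. In rank two this contradicts a published discreteness theorem. The largest possible dimension is exactly $3g-4$, and it is attained for every $X$. If $g\geq3$ and $X$ is very general, it is attained only when $Y$ differs from $X$ by a change of marking.

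The examples are elementary. The upper bound and the rigidity statement rest on a connection form of Chern--Simons type which is exact along each oper locus. Exactness forces the Schwarzian derivatives on $X$ and $Y$ to have asymptotically equal $L^1$-norms along every component of the intersection, and this leads to Royden's theorem on isometries.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, and put $N=3g-3$. We write $\TT$ for its Teichm\"uller space, $\Mod(\Sigma)$ for its mapping class group, and $\PP$ for the space of marked complex projective structures on $\Sigma$. The structures on a fixed $X\in\TT$ are the $\PSL$-opers on $X$. They form an affine space $P(X)$ over the space $Q(X)$ of holomorphic quadratic differentials.

Let $\RR$ be the complex manifold of conjugacy classes of non-elementary representations $\pi_1(\Sigma)\to\PSL$. The holonomy map $\hol:\PP\to\RR$ is a $\Mod(\Sigma)$-equivariant local biholomorphism \cite{Hejhal}. On each $P(X)$ it is injective, by a theorem of Poincar\'e, and proper \cite{GKM}; see the survey \cite{DumasSurvey}. The \textbf{holonomy variety}
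\[
 \chi_X:=\hol(P(X))
\]
is thus a closed copy of $\CC^N$ in a manifold of dimension $2N$. It is Lagrangian for Goldman's symplectic form \cite{Kawai}. For a complex simple group $G$ of adjoint type, the holonomies of the $G$-opers on $X$ likewise form a Lagrangian submanifold $\chi^G_X$ of the $G$-character variety \cite{BD,Sanders}.

A point of $\chi_X\cap\chi_Y$ is a pair of projective structures with the same holonomy. When $Y$ carries the opposite orientation, Bers' simultaneous uniformization \cite{Bers1960} provides a quasi-Fuchsian point, and the intersection is transverse there. The dimensions are complementary for either orientation, which raises the following question.

\begin{question}
Let $X\neq Y$ be points of $\TT$. Do $\chi_X$ and $\chi_Y$ meet transversally? Do $\chi^G_X$ and $\chi^G_Y$ at least meet in a discrete set?
\end{question}

Transversality would say that, as in Bers' theorem, a pair of distinct projective structures with equal holonomy is locally parametrized by its two conformal structures.

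For a surface and its complex conjugate, Faltings proved transversality at real representations \cite{Faltings}, and Dimakis--Wentworth proved that real $\mathrm{SL}_n$-opers are discrete \cite{DW}. For arbitrary pairs the closest work is Baba's. The main theorem of \cite{Baba} states that $\chi_X\cap\chi_Y$ is non-empty and discrete for all distinct marked surfaces, of equal or opposite orientation; see also \cite{Baba2}. It does not decide transversality, and it does not treat higher rank.

We answer both parts of the question negatively, and we determine how large the intersection can be in rank two. Let $\tau_\gamma$ denote the Dehn twist about $\gamma$. A property holds for \textbf{very general} $X$ if it holds outside a countable union of locally closed complex submanifolds of $\TT$ of positive codimension.

\begin{theorem}\label{thm:main}
Let $X\in\TT$.
\begin{enumerate}
\item If $\gamma$ is an essential simple closed curve, $m\geq2$ and $Y=\tau_\gamma^mX$, then $Y\neq X$ and $\chi_X\cap\chi_Y$ contains a non-empty hypersurface of $\chi_X$.
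\item For every $Y\in\TT\setminus\{X\}$, we have $\dim(\chi_X\cap\chi_Y)\leq3g-4$.
\item Suppose that $g\geq3$ and that $X$ is very general. Then every $Y\in\TT$ with $\dim(\chi_X\cap\chi_Y)=3g-4$ lies in the orbit $\Mod(\Sigma)\cdot X$.
\end{enumerate}
\end{theorem}

Discreteness also fails in higher rank, and it fails near Fuchsian representations.

\begin{theorem}\label{thm:more}
\leavevmode
\begin{enumerate}
\item Let $G$ have rank $\ell$ and Coxeter number $h$. If $m\geq h$ and $Y=\tau_\gamma^mX$, then $\chi_X^G\cap\chi_Y^G$ has a component of codimension at most $\ell$ in $\chi_X^G$.
\item In every genus there are $X\neq Y$ in $\TT$ such that $\chi_X\cap\chi_Y$ has positive dimension at a Fuchsian representation. For $g\geq3$, this dimension can be made at least $g+1$.
\end{enumerate}
\end{theorem}

In particular, the discreteness assertion of \cite{Baba} for equal orientations (Theorem~10.1 of the arXiv version) does not hold as stated. The reason is short: $\tau_\gamma^m$ fixes every representation with $\rho(\gamma)^m=1$, and this is a single equation on the trace. We make no claim about which step of that proof fails, and our results do not contradict its non-emptiness assertion. For opposite orientations discreteness is correct, and Remark~\ref{rem:opposite} gives an independent proof. We do not know whether the surfaces $Y$ in Theorem~\ref{thm:main}(iii) are only those in (i), or whether its two hypotheses can be dropped.

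Section~\ref{sec:connection} introduces a one-form on the space of flat connections and compares it with hyperbolic volume. Section~\ref{sec:opers} shows that this form is exact on opers and deduces Proposition~\ref{prop:norm}, the asymptotic equality of norms. Section~\ref{sec:cones} obtains two further constraints on a component of the intersection. Section~\ref{sec:proof} proves both theorems. The examples in Section~\ref{subsec:examples} use only Section~\ref{subsec:presentation} and can be read first.

\section{The connection form and the enclosed volume}\label{sec:connection}

Two gauge-equivalent flat connections on $\Sigma$ define two equivariant surfaces in hyperbolic space. In this section we compute the variation of the volume between them, and we bound that volume in terms of the two surfaces alone.

By a \textbf{flat connection} on a manifold $M$ we mean a form $A\in\Omega^1(M,\mathfrak{sl}_2\CC)$ with $dA+A\wedge A=0$. Write $A=a+\psi$, with $a$ skew-Hermitian and $\psi$ Hermitian. Flatness becomes
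\begin{equation}\label{eq:flat}
 da+a\wedge a+\psi\wedge\psi=0,\qquad d_a\psi=0.
\end{equation}
On the universal cover, $A=U^{-1}dU$ for a map $U$ to $\SL$. Its projection
\[
 f_A:\widetilde M\longrightarrow\HH^3=\SL/\mathrm{SU}(2)
\]
is equivariant for the holonomy. The differential of $f_A$ is identified with $\psi$, where a traceless Hermitian matrix $\xi$ has squared length $2\tr\xi^2$. We orient $\HH^3$ so that
\[
 f_A^*\mathrm{vol}=\frac{2}{3\ii}\tr(\psi\wedge\psi\wedge\psi).
\]

Fix a Riemannian metric on $\Sigma$. For a flat connection $A$ on $\Sigma$, let $\Lip(A)$ be the Lipschitz constant of $f_A$, and let $\Area(A)$ be the integral over $\Sigma$ of its two-dimensional Jacobian. For a smooth path $A_s$, with a dot denoting $\partial_s$, define the real \textbf{connection form}
\begin{equation}\label{eq:theta}
 \Theta(\dot A):=\ii\int_\Sigma\tr(\dot a\wedge\psi).
\end{equation}
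The integrand is unchanged by a unitary change of frame that does not depend on $s$.

For a flat connection $\mathbb A$ on $[0,1]\times\Sigma$, let $A$ and $A'$ be its restrictions to $\{0\}\times\Sigma$ and $\{1\}\times\Sigma$. Its \textbf{enclosed volume} is
\[
 \Vol(\mathbb A):=\int_{[0,1]\times\Sigma}f_{\mathbb A}^*\mathrm{vol}.
\]

\begin{lemma}[Variation of the volume]\label{lem:variation}
Along a smooth path of flat connections on $[0,1]\times\Sigma$,
\[
 \partial_s\Vol(\mathbb A)=\Theta(\dot A')-\Theta(\dot A).
\]
\end{lemma}

\begin{proof}
Differentiating the first equation of \eqref{eq:flat} gives $d_a\dot a=-\dot\psi\wedge\psi-\psi\wedge\dot\psi$. By the second equation,
\[
 d\tr(\dot a\wedge\psi)=\tr(d_a\dot a\wedge\psi)
 =-2\tr(\dot\psi\wedge\psi\wedge\psi)
 =-\tfrac23\,\partial_s\tr(\psi\wedge\psi\wedge\psi).
\]
Hence $\partial_sf_{\mathbb A}^*\mathrm{vol}=\ii\,d\tr(\dot a\wedge\psi)$, and Stokes' theorem applies.
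\end{proof}

\begin{lemma}[Volume bound]\label{lem:bound}
There is a constant $C$, depending only on $\Sigma$ and its metric, such that every flat connection $\mathbb A$ on $[0,1]\times\Sigma$ satisfies
\[
 |\Vol(\mathbb A)|\leq\tfrac12\bigl(\Area(A)+\Area(A')\bigr)
 +C\bigl(1+\Lip(A)+\Lip(A')\bigr).
\]
\end{lemma}

\begin{proof}
We apply Thurston's straightening \cite[Chapter~6]{Thurston} to Lipschitz singular chains in $\HH^3$. For $k=1,2$, the geodesic cone from a point over a $k$-chain has mass at most $1/k$ times the mass of the chain, because
\[
 \int_0^r\sinh^kx\,dx\leq\frac1k\sinh^kr.
\]
Let $\str(e)$ be the straight simplex with the same vertices as a singular simplex $e$. Put $H=0$ on $0$-chains. Inductively, let $H(e)$ be the cone from the first vertex of $e$ over the cycle $e-\str(e)-H(\partial e)$. Then
\[
 \partial H+H\partial=\mathrm{id}-\str,
\]
and both $H$ and $\str$ commute with isometries. If $e$ is an edge, the area of $H(e)$ is at most twice the length of $e$. A straight triangle has area at most $\pi$. So if $e$ is a triangle, the mass of $H(e)$ is at most
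\begin{equation}\label{eq:prism}
 \tfrac12\bigl(\operatorname{area}(e)+\pi+2\operatorname{length}(\partial e)\bigr).
\end{equation}

Fix a smooth triangulation of $[0,1]\times\Sigma$ with ordered vertices. Lift its simplices and apply $f_{\mathbb A}$. This gives a $3$-chain $z$ in the complex of coinvariants for the holonomy group, and $\partial z$ consists of the images of the boundary triangles. Integration of $\mathrm{vol}$ is well defined on this complex and vanishes on boundaries. Therefore
\[
 \Vol(\mathbb A)=\int_{\str(z)}\mathrm{vol}+\int_{H(\partial z)}\mathrm{vol}.
\]
The first term is bounded, since straight tetrahedra have bounded volume. The second is estimated by summing \eqref{eq:prism} over the boundary triangles.
\end{proof}

\begin{remark}\label{rem:context}
Lemma~\ref{lem:variation} is a Schl\"afli formula, of the kind used for the renormalized volume in \cite{KS}. Up to a constant factor and an exact form, $\Theta$ is the imaginary part of $\int_\Sigma\tr(\dot A\wedge A)$, the connection form of the Chern--Simons line bundle. Hu proved that the determinant connection form is exact along Simpson's Lagrangian leaves, of which the oper locus is one, and used this to control degenerations \cite[Lemma~3.4 and Proposition~3.6]{Hu}. Lemma~\ref{lem:exact} below is a real version of that exactness for opers. We prove it directly and apply it to two complex structures at once.
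\end{remark}

\section{Opers and the asymptotic equality of norms}\label{sec:opers}

In this section we find an explicit primitive of $\Theta$ on the opers of $X$. It grows like the norm $\|q\|=\int_X|q|$ of the Schwarzian. Comparing the primitives for $X$ and $Y$ then constrains the points at infinity of $\chi_X\cap\chi_Y$.

\subsection{The triangular presentation}\label{subsec:presentation}

Fix $W_0\in\TT$. As the origin of $P(X)$ we take the quasi-Fuchsian structure that uniformizes $X$ and $\overline{W_0}$ simultaneously. This \textbf{Bers section} identifies $P(X)$ with $Q(X)$, and $\PP$ with $T^*\TT$. It also identifies $\chi_X\cap\chi_Y$ with the closed analytic set
\[
 I(X,Y):=\{(q,q')\in Q(X)\oplus Q(Y):\hol(q)=\hol(q')\}.
\]

Choose a square root $\kappa$ of $K_X$. The origin of $P(X)$ is given by a flat $\SL$-bundle containing $\kappa$ as a holomorphic subbundle, whose second fundamental form is the tautological element $\theta\in\Omega^{1,0}(\kappa^{-2})$. The other structures are obtained by adding $q\in\Omega^{1,0}(\kappa^2)$ to the connection. Here we have absorbed a universal constant into the Schwarzian coordinate. As $\kappa$ varies, one obtains all lifts of the holonomy to $\SL$.

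Split the bundle smoothly as $\kappa\oplus\kappa^{-1}$, and conjugate by $\diag(t^{-1/2},t^{1/2})$ for a constant $t>0$. The structure $q$ is then represented by the flat connection
\begin{equation}\label{eq:oper}
 D_{q,t}=\begin{pmatrix}\nabla&b\\ c&\nabla^*\end{pmatrix},
 \qquad b=t^{-1}(\beta+q),\qquad c=t\theta.
\end{equation}
The connection $\nabla$ on $\kappa$ and the form $\beta\in\Omega^1(\kappa^2)$ do not depend on $(q,t)$.

A smooth conformal metric $\sigma=e^{2u}|dz|^2$ on $X$ determines a Hermitian metric on $\kappa$ for which, in a local unitary frame,
\begin{equation}\label{eq:frame}
 \theta=e^u\,dz,\qquad q=e^{-u}q(z)\,dz.
\end{equation}
Every $\mathrm{SU}(2)$-bundle on $\Sigma$ is trivial. After fixing a trivialization of $\kappa\oplus\kappa^{-1}$, we may write $D_{q,t}=d+A_{q,t}$, where $A_{q,t}$ is a flat connection in the sense of Section~\ref{sec:connection}.

\subsection{Exactness}

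Define a function on $Q(X)\times\mathbb R_{>0}$ by
\begin{equation}\label{eq:primitive}
 S_\sigma(q,t):=\frac{\ii}{4}\int_\Sigma(b\wedge\bar b+c\wedge\bar c)
 +\log t\int_\Sigma\im(\beta\wedge\theta),
\end{equation}
where the integrands are computed in unitary frames.

\begin{lemma}\label{lem:exact}
The pullback of $\Theta$ under $(q,t)\mapsto A_{q,t}$ is $dS_\sigma$.
\end{lemma}

\begin{proof}
The diagonal of \eqref{eq:oper} is fixed, so $\dot a$ is off-diagonal. The upper right entries of $a$ and $\psi$ are $\frac12(b-\bar c)$ and $\frac12(b+\bar c)$. Hence
\begin{align*}
 \ii\tr(\dot a\wedge\psi)
 &=-\tfrac12\im\bigl((\dot b-\dot{\bar c})\wedge(\bar b+c)\bigr)\\
 &=\tfrac{\ii}{4}\,\partial_s(b\wedge\bar b+c\wedge\bar c)
   -\tfrac12\im(\dot b\wedge c-b\wedge\dot c).
\end{align*}
The forms $q$, $\dot q$ and $\theta$ all have type $(1,0)$, so $q\wedge\theta=\dot q\wedge\theta=0$. It follows that
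\[
 \dot b\wedge c-b\wedge\dot c=-2\,\frac{\dot t}{t}\,\beta\wedge\theta.
\]
Integration over $\Sigma$ gives the lemma.
\end{proof}

For $\phi\in Q(X)$, regard $|\phi|$ and $\sigma$ as area forms, and put
\[
 p_\sigma(\phi):=\frac12\int_X\Bigl(\frac{|\phi|^2}{\sigma}+\sigma\Bigr),
 \qquad
 e_\sigma(\phi):=\int_X\Bigl|\frac{|\phi|^2}{\sigma}-\sigma\Bigr|.
\]

\begin{lemma}\label{lem:growth}
Fix $\sigma$ and let $q=t^2\phi$. As $t\to\infty$, uniformly for $\phi$ in a bounded set,
\begin{gather*}
 S_\sigma(q,t)=t^2p_\sigma(\phi)+O(\log t),\qquad \Lip(A_{q,t})=O(t),\\
 \Area(A_{q,t})\leq t^2e_\sigma(\phi)+O(t).
\end{gather*}
\end{lemma}

\begin{proof}
We have $b=t\phi+t^{-1}\beta$ and $c=t\theta$. The first two estimates follow from \eqref{eq:frame} and \eqref{eq:primitive}. The diagonal part of $\psi$ is bounded. Its off-diagonal part is identified isometrically with the $\CC$-valued one-form
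\[
 b+\bar c=t\bigl(e^{-u}\phi(z)\,dz+e^u\,d\bar z\bigr)+O(t^{-1}).
\]
The leading term has Jacobian $t^2\bigl|e^{-2u}|\phi(z)|^2-e^{2u}\bigr|$, and the other terms change the Jacobian by $O(t)$.
\end{proof}

\subsection{Equality of norms at infinity}

\begin{definition}
Let $Z$ be an irreducible component of $I(X,Y)$. An \textbf{asymptotic vector} of $Z$ is a limit
\[
 (\phi,\phi')=\lim_{n\to\infty}t_n^{-2}(q_n,q_n')\in Q(X)\oplus Q(Y),
\]
where $(q_n,q_n')\in Z$ and the $t_n$ are positive reals tending to infinity.
\end{definition}

\begin{proposition}\label{prop:norm}
Every asymptotic vector of $Z$ satisfies $\|\phi\|=\|\phi'\|$.
\end{proposition}

\begin{proof}
The regular locus of $Z$ is connected and dense, so we may take the points $(q_n,q_n')$ to be regular. Fix a regular point $(q_0,q_0')$. Choose the square roots $\kappa$ on $X$ and $\kappa'$ on $Y$ so that the two $\SL$-holonomies at this point are conjugate. Fix conformal metrics $\sigma$ on $X$ and $\sigma'$ on $Y$. Primes will denote objects on $Y$.

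For each $n$, join $(q_0,q_0',1)$ to $(q_n,q_n',t_n)$ by a smooth path in $Z_{\mathrm{reg}}\times\mathbb R_{>0}$. Let $A_s$ and $A_s'$, for $0\leq s\leq1$, be the corresponding flat connections. Their projective holonomies are conjugate. The conjugating element is unique and smooth in $s$, because $\PSL$ acts freely and properly on non-elementary representations. The two lifts to $\SL$ then differ by a sign character, which is continuous in $s$ and trivial at $s=0$. Hence
\[
 A_s'=k_s^{-1}A_sk_s+k_s^{-1}dk_s
\]
for a smooth map $k:[0,1]\times\Sigma\to\SL$. Since $\SL$ is $2$-connected, $k$ is smoothly homotopic to the constant map $1$. Applying the homotopy as a gauge transformation, we obtain a smooth path $\mathbb A_s$ of flat connections on $[0,1]\times\Sigma$ with boundary values $A_s$ and $A_s'$.

By Lemmas~\ref{lem:variation} and~\ref{lem:exact}, the quantity $\Vol(\mathbb A_s)-S_{\sigma'}+S_\sigma$ is constant along the path. At $s=0$ it is bounded independently of $n$, because the bound in Lemma~\ref{lem:bound} involves only the boundary values. At $s=1$ we use Lemmas~\ref{lem:bound} and~\ref{lem:growth}, divide by $t_n^2$, and let $n\to\infty$. This gives
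\begin{equation}\label{eq:compare}
 |p_\sigma(\phi)-p_{\sigma'}(\phi')|
 \leq\tfrac12\bigl(e_\sigma(\phi)+e_{\sigma'}(\phi')\bigr).
\end{equation}

The metrics in \eqref{eq:compare} are arbitrary. Take $\sigma=(|\phi|^2+\varepsilon^2\sigma_0^2)^{1/2}$ for a fixed conformal metric $\sigma_0$, and choose $\sigma'$ similarly. As $\varepsilon\to0$, dominated convergence gives $p_\sigma(\phi)\to\|\phi\|$ and $e_\sigma(\phi)\to0$, and likewise on $Y$.
\end{proof}

\begin{remark}\label{rem:opposite}
If $Y$ has the orientation opposite to that of $\Sigma$, the leading term of $S_{\sigma'}$ changes sign. The same proof then gives $\|\phi\|+\|\phi'\|=0$. Thus every component of $I(X,Y)$ is a compact analytic subset of a vector space, hence a point. This recovers the discreteness statement of \cite{Baba} for opposite orientations.
\end{remark}

\section{Asymptotic circles and affine hulls}\label{sec:cones}

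We need two more facts about a component $Z$ of $I(X,Y)$. The first applies when $Z$ is algebraic. The second shows that, for very general $X$, the component $Z$ satisfies $N$ independent affine equations.

For a non-zero quadratic differential $\phi$, let $F_\phi$ be the measured foliation $|\re\sqrt\phi|$. Write $i(\cdot,\cdot)$ for the geometric intersection number and $\Ext$ for extremal length. If $\phi\in Q(X)$, then
\[
 \Ext_X(F_{\pm\phi})=i(F_\phi,F_{-\phi})=\|\phi\|.
\]
We use the inequality of Gardiner--Masur \cite[Theorem~5.1]{GM}. For $W\in\TT$, it states that
\begin{equation}\label{eq:GM}
 \Ext_W(F)\Ext_W(F')\geq i(F,F')^2.
\end{equation}
For $(F,F')=(F_\phi,F_{-\phi})$, equality holds exactly when $W$ lies on the Teichm\"uller geodesic through $X$ defined by $\phi$. Since weighted simple closed curves are dense among measured foliations, it follows that
\begin{equation}\label{eq:sup}
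 \Ext_W(F)=\sup_\gamma\frac{i(F,\gamma)^2}{\Ext_W(\gamma)}.
\end{equation}

\begin{lemma}\label{lem:circle}
Let $X\neq Y$. Suppose that $(\phi,\phi')\neq0$ and that $\zeta(\phi,\phi')$ is an asymptotic vector of $Z$ for every $\zeta$ with $|\zeta|=1$. Then both $\phi$ and $\phi'$ have a multiple zero.
\end{lemma}

The growth estimates in the proof are a simple case of Dumas' analysis of holonomy limits \cite{DumasLimits}; for the behavior at multiple zeros, see also \cite{CT}.

\begin{proof}
By Proposition~\ref{prop:norm}, $\|\phi\|=\|\phi'\|>0$. By symmetry, it is enough to derive a contradiction when $\phi$ has only simple zeros. There are countably many saddle connections, so after a rotation we may assume that none of them lies in a leaf of $F_\phi$ or of $F_{-\phi}$. These two foliations then have no closed leaves either.

Let $(q_n,q_n',t_n)$ define the asymptotic vector $(\phi,\phi')$. For a closed curve $\gamma$, let $r_n(\gamma)$ be the spectral radius of either lift to $\SL$ of its holonomy. Represent $\gamma$ by a smooth loop avoiding the zeros of $\phi$, and diagonalize the leading term of \eqref{eq:oper} along this loop. Parallel transport for $D_{q_n,t_n}$ becomes
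\begin{equation}\label{eq:wkb}
 \dot y=t_n\bigl(\diag(\mu,-\mu)+o(1)\bigr)y,\qquad \mu=\sqrt\phi(\dot\gamma).
\end{equation}
The same holds on $Y$ with $\phi'$. Applying Gronwall's inequality on $Y$, and taking the infimum over representatives, we get
\begin{equation}\label{eq:upper}
 \limsup_n t_n^{-1}\log r_n(\gamma)\leq i(F_{\phi'},\gamma).
\end{equation}

On $X$, every essential curve has a representative that avoids the zeros and is transverse to $F_\phi$. Indeed, its flat geodesic is either a regular closed geodesic or a chain of saddle connections, and no segment of it is tangent to $F_\phi$. At a zero, the three separatrices bound three open sectors of angle $\pi$. The two segments of the geodesic make an angle of at least $\pi$ on each side, so they lie in different sectors. Any two sectors are adjacent, so the corner can be pushed off the zero, across the separatrix between them.

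Along such a representative, choose the square root with $\re\mu>0$. This root is single-valued, so the diagonalizing frame can be chosen periodic. For large $n$, equation \eqref{eq:wkb} preserves the cone $|y_2|\leq|y_1|$. Inside the cone, $\log|y_1|$ increases at a rate of at least $t_n(\re\mu-o(1))$. Iterating the loop gives
\[
 \liminf_n t_n^{-1}\log r_n(\gamma)\geq i(F_\phi,\gamma).
\]
With \eqref{eq:upper}, this shows that $i(F_\phi,\gamma)\leq i(F_{\phi'},\gamma)$ for all $\gamma$. The same argument applies to the asymptotic vector $-(\phi,\phi')$. By \eqref{eq:sup} and Proposition~\ref{prop:norm},
\[
 \Ext_Y(F_{\pm\phi})\leq\Ext_Y(F_{\pm\phi'})=\|\phi'\|=\|\phi\|.
\]
So equality holds in \eqref{eq:GM} at $W=Y$, and $Y$ lies on the Teichm\"uller geodesic of $\phi$. At distance $d$ from $X$ on that geodesic, one of the two extremal lengths equals $e^{2d}\|\phi\|$. Hence $d=0$, which contradicts $X\neq Y$.
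\end{proof}

\begin{lemma}\label{lem:affine}
For very general $X$ and every $Y\in\TT$, each irreducible component of $I(X,Y)$ lies in an $N$-dimensional affine subspace of $Q(X)\oplus Q(Y)$.
\end{lemma}

\begin{proof}
Since $\hol$ is a local biholomorphism,
\[
 \BB:=\{(C,C')\in\PP\times\PP:\hol(C)=\hol(C')\}
\]
is a second countable complex manifold. Let $\Psi=(\Psi_1,\Psi_2):\BB\to\TT\times\TT$ record the two conformal structures. Its fibers are the sets $I(X,Y)$.

Let $\lambda$ be the Liouville form of $\PP=T^*\TT$. By Kawai's theorem \cite{Kawai,Loustau}, $d\lambda$ is a constant multiple of the pullback of Goldman's form under $\hol$. Therefore the one-form
\[
 \alpha:=\operatorname{pr}_1^*\lambda-\operatorname{pr}_2^*\lambda
\]
on $\BB$ is closed.

Partition $\BB$ into countably many connected, locally closed complex submanifolds, on each of which both $\Psi$ and $\Psi_1$ have constant rank. Such a partition exists by induction on dimension, since a rank drops only on a proper analytic subset. Remove from $\TT$ the images under $\Psi_1$ of the strata on which $\Psi_1$ has rank less than $N$. These images form a countable union of locally closed submanifolds of positive codimension.

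Let $X$ be one of the remaining points, and let $Z$ be a component of $I(X,Y)$. By Baire's theorem, some stratum contains a non-empty open subset of $Z_{\mathrm{reg}}$. Choose a small neighborhood $U$, within this stratum, of a point of that subset. We may assume that $\Psi$ maps $U$ submersively, with connected fibers, onto a submanifold $V\subset\TT\times\TT$. By the choice of $X$, we have $\dim V\geq N$.

The form $\alpha|_U$ is closed and annihilates $\ker d\Psi$, so it is pulled back from $V$. This means that the linear functional
\[
 T_{(X,Y)}V\longrightarrow\CC,\qquad
 (v,v')\longmapsto\langle q,v\rangle-\langle q',v'\rangle,
\]
is the same for all $(q,q')\in U\cap I(X,Y)$. We obtain $\dim V$ independent affine equations. They hold on an open subset of $Z$, hence on all of $Z$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:more}}\label{sec:proof}

\subsection{The examples}\label{subsec:examples}

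All the examples come from equivariance of the holonomy map. For $\varphi\in\Mod(\Sigma)$ we have $\varphi(\chi_X)=\chi_{\varphi X}$, and so
\begin{equation}\label{eq:fix}
 \chi_X\cap\operatorname{Fix}(\varphi)\subset\chi_X\cap\chi_{\varphi X}.
\end{equation}
The same inclusion holds for $G$-opers. It remains to find mapping classes with large fixed loci. The first example uses level sets of traces in $Q(X)$, which were studied for a different purpose in \cite{DD}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Stabilizers in $\Mod(\Sigma)$ of points of $\TT$ are finite, so $\tau_\gamma^mX\neq X$. The twist $\tau_\gamma^m$ changes a loop by inserting a copy of $\gamma^{\pm m}$ at each crossing with $\gamma$. It therefore fixes every representation $\rho$ with $\rho(\gamma)^m=1$.

Let $T(q)$ be the trace of the holonomy of \eqref{eq:oper} along $\gamma$. It is an entire function on $Q(X)$ and does not depend on $t$. If $T(q)=2\cos(\pi/m)$, then the holonomy of $\gamma$ has order $m$ in $\PSL$. By \eqref{eq:fix}, it suffices to show that $T$ is non-constant and takes this value.

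For every $W\in\TT$, the quasi-Fuchsian representation uniformizing $X$ and $\overline W$ lies in $\chi_X$. Its translation length on $\gamma$ is positive. By Bers' inequality \cite{Bers1970}, it is at most twice the hyperbolic length of $\gamma$ on $W$, which can be arbitrarily small. So $T$ is non-constant.

For $t=(1+\|q\|)^{1/2}$, all entries of $A_{q,t}$ are $O(t)$. Gronwall's inequality gives
\[
 |T(q)|\leq\exp\bigl(C(1+\|q\|)^{1/2}\bigr).
\]
On a suitable complex line, $T$ is thus a non-constant entire function of order at most $1/2$. By Hadamard's factorization theorem, it takes every complex value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
(i) Take $q\in Q(X)$ with $T(q)=2\cos(\pi/m)$. The principal homomorphism $\PSL\to G$ turns $q$ into a $G$-oper \cite{BD}. Its holonomy $x$ along $\gamma$ satisfies $x^m=1$, and $x$ acts on a root space of height $j$ by $e^{2\pi\ii j/m}$. Since $0<|j|<h\leq m$, the element $x$ is regular semisimple. Its conjugacy class is therefore a closed submanifold of $G$ of codimension $\ell$.

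The $G$-opers whose holonomy along $\gamma$ lies in this class form a non-empty analytic set, locally defined by $\ell$ equations. Their holonomies are fixed by $\tau_\gamma^m$, and \eqref{eq:fix} applies.

(ii) Let $\iota$ be an orientation-preserving involution of $\Sigma$ with $k$ fixed points, chosen as follows. For $g\geq3$ it is hyperelliptic, so $k=2g+2$. For $g=2$ it has $k=2$. In both cases there is a simple closed curve $\gamma$ which is not isotopic to $\iota\gamma$.

Let $g_0$ be the genus of $\Sigma/\iota$. By the Riemann--Hurwitz formula, the fixed locus $\TT^\iota$ has dimension
\[
 3g_0-3+k=\frac N2+\frac k4.
\]
The quasi-Fuchsian representations whose two conformal boundaries lie in $\TT^\iota$ form a complex submanifold $\mathcal F\subset\operatorname{Fix}(\iota)$ of dimension $N+k/2$.

Choose $W\in\TT^\iota$, and let $C$ be obtained from the Fuchsian structure on $W$ by $2\pi$-grafting along $\gamma$. Its holonomy $\rho$ is still the Fuchsian representation of $W$ \cite{Goldman}, so $\rho\in\mathcal F$. Let $X$ be the conformal structure of $C$, and put $Y=\iota X$. The structure $\iota C$ is the grafting of $W$ along $\iota\gamma$. It differs from $C$ and has the same holonomy. Since $\hol$ is injective on $P(X)$, we get $Y\neq X$.

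Finally, $\chi_X$ has codimension $N$ in $\RR$. Hence $\chi_X\cap\mathcal F$ has dimension at least $k/2$ at $\rho$, and \eqref{eq:fix} completes the proof.
\end{proof}

\begin{remark}
Discreteness can fail even if the two surfaces are not isomorphic after forgetting the markings. Let $g\geq3$, and choose $X$ so that its Fuchsian group $\Gamma$ is maximal \cite{Greenberg} and non-arithmetic. Then $\Gamma$ is its own commensurator \cite{Margulis}. Take a homomorphism $\Gamma\to\mathbb Z/3$ which is non-zero on a simple closed curve $\gamma$. Its kernel is not preserved by $\tau_\gamma^2$. The corresponding triple covers of $X$ and $\tau_\gamma^2X$ are uniformized by distinct normal subgroups of $\Gamma$, so they are not isomorphic. Pulling back projective structures shows that their holonomy varieties meet in dimension at least $3g-4$.
\end{remark}

\subsection{The upper bound and rigidity}

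\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Suppose that $I(X,Y)$ has a component $Z$ of dimension $N$. By Proposition~\ref{prop:norm}, no non-zero asymptotic vector has the form $(0,\phi')$. Hence $\|q'\|\leq C(1+\|q\|)$ on $Z$. The projection $Z\to Q(X)$ is thus proper as well as injective, and so it is bijective.

It follows that $Z$ is the graph of an entire map of linear growth. By Liouville's theorem this map is affine, say $q'=\Lambda q+q_0'$. Then $(\phi,\Lambda\phi)$ is an asymptotic vector for every $\phi\in Q(X)$. Choosing $\phi$ with simple zeros contradicts Lemma~\ref{lem:circle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Let $Z$ be a component of $I(X,Y)$ of dimension $N-1$. By Lemma~\ref{lem:affine}, it is a hypersurface in an $N$-dimensional affine space $L$. Let $L_0\subset Q(X)\oplus Q(Y)$ be the vector space parallel to $L$. We show that $X$ and $Y$ are biholomorphic, which is equivalent to $Y\in\Mod(\Sigma)\cdot X$.

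\smallskip
\noindent\textbf{Case 1: $Z$ is not algebraic.}
The closure of $Z$ in the projective completion of $L$ contains the whole hyperplane at infinity. Otherwise it would be analytic by the Thullen--Remmert--Stein theorem, and hence algebraic by Chow's theorem; see \cite{Chirka}. So every complex line through the origin of $L_0$ contains a non-zero asymptotic vector.

By Proposition~\ref{prop:norm}, $\|\phi\|=\|\phi'\|$ on all of $L_0$. Both projections of $L_0$ are therefore injective, and $L_0$ is the graph of a complex-linear isometry $Q(X)\to Q(Y)$. By Royden's theorem \cite{Royden}, such an isometry is a constant multiple of one induced by a biholomorphism.

\smallskip
\noindent\textbf{Case 2: $Z$ is algebraic.}
Let $K\subset L_0$ be an irreducible component of the zero set of the top-degree part of an equation of $Z$. It is a complex cone of dimension $N-1$. By Hurwitz's theorem, applied to the rescaled equations, every point of $K$ is an asymptotic vector.

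Let $\Delta_X\subset Q(X)$ be the cone of differentials with a multiple zero, including $0$. Since $g\geq3$, the bicanonical map embeds $X$, and $\Delta_X$ is the cone over the dual variety of this curve. It is an irreducible hypersurface, and by biduality it is not a hyperplane.

By Lemma~\ref{lem:circle}, the two projections map $K$ into $\Delta_X$ and $\Delta_Y$. By Proposition~\ref{prop:norm}, their kernels meet $K$ only at the origin, so they are finite on $K$. The images of $K$ are therefore all of $\Delta_X$ and $\Delta_Y$. These cones span $Q(X)$ and $Q(Y)$. Hence $L_0$ is the graph of a linear isomorphism taking $\Delta_X$ onto $\Delta_Y$. By biduality, the bicanonical curves of $X$ and $Y$ are projectively equivalent, so $X$ and $Y$ are biholomorphic.
\end{proof}

\end{document}
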